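\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\L}{\mathsf{L}^2}
\newcommand{\Lone}{\mathsf{L}^1}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Rf}{\mathcal{R}_{\mathrm f}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
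\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\du}{d_{\mathrm{uni}}}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal rate of geometric approximation of $\delta$-interactions]
{The optimal rate of geometric approximation of $\delta$-interactions by Neumann Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khrabustovskyi and Post approximated a one-dimensional Schr\"odinger operator with a $\delta$-interaction by the Neumann Laplacian on a strip of width $\eps$ with a ``room-and-passage'' protuberance. Their best bound for the distance between the spectra is $O(\eps^{1/3})$. We treat protuberances of arbitrary shape. For a strip of finite length we determine the distance between the resolvents, minimised over all unitary identifications, up to constants independent of the shape. The upper bound also holds for infinite strips. For a passage of length $\eps^\alpha$ and a room of side $\eps^\beta$ the exact order is $\eps^{\min\{2\alpha,1-2\beta,3\beta\}}$, and the same exponent is exact for the Hausdorff convergence of the spectra. The best resulting rate for the resolvents, $\eps^{3/5}$, cannot be improved by any other protuberance.
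\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Schr\"odinger operator with a $\delta$-interaction,
\[
\wh\A_0=-\frac{\mathrm d^2}{\mathrm dx^2}+V_0+\gamma\,\delta(\cdot),
\]
is one of the basic solvable models of quantum mechanics; see~\cite{AGHH05}. To justify such a model one exhibits regular systems that it describes and estimates the error. The classical choice is a family of squeezed potentials, on the line~\cite{AGHH05} or on a thin manifold~\cite{EP09}.

Khrabustovskyi and Post~\cite{KP21} showed that for $\gamma>0$ the interaction can be produced by geometry alone. To a strip of width $\eps$ they attach a passage of length $\eps^\alpha$ and width $\gamma\eps^{1+\alpha}$, leading to a square room of side $\eps^\beta$, where $\alpha>0$ and $0<\beta<1/2$. The Neumann operator $\A\e$ on this domain converges to $\A_0=\wh\A_0\oplus0_\C$. With
\begin{equation}\label{mu}
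\mu\coloneqq\min\{\alpha,\tfrac12-\beta\},
\end{equation}
their main results \cite[Theorems~2.1 and~2.2]{KP21} read
\begin{equation}\label{KP}
\|\Res\e\J\e^{\mathrm{KP}}-\J\e^{\mathrm{KP}}\Res_0\|\le C\eps^{\mu},\qquad
\dH(\sigma(\Res\e),\sigma(\Res_0))\le C\eps^{\min\{\mu,2\beta\}}.
\end{equation}
Here $\Res\e$ and $\Res_0$ are the resolvents at $-1$, $\J\e^{\mathrm{KP}}$ is a natural isometry, and $\dH$ is the Hausdorff distance. The first exponent is always below $1/2$, and the second is at most $1/3$. We know of no later improvement of~\eqref{KP}.

In this paper we find the true accuracy of this approximation. The first estimate in~\eqref{KP} turns out to be sharp for $\J\e^{\mathrm{KP}}$, but a correction of $\J\e^{\mathrm{KP}}$ that is small in norm raises the exponent to $\mu+\min\{\mu,3\beta/2\}$. To obtain a quantity that does not depend on the identification, we minimise $\|\Res\e U-U\Res_0\|$ over all unitary $U$. This distance dominates the Hausdorff distance of the spectra, and we show that it is $O(\eps^{\min\{2\mu,3\beta\}})$. For a strip of finite length this exponent is exact for both distances. It equals $3/5$ when $\beta=1/5$ and $\alpha\ge3/10$.

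These statements follow from a two-sided estimate valid for every bounded protuberance attached within distance $\eps$ of the interaction point, with no assumption on its shape or regularity. The estimate is a necessary and sufficient condition for convergence, and it shows that \emph{no protuberance gives a better rate than $\eps^{3/5}$}. The reason is a competition between two errors. A protuberance of area $A$ makes the effective coupling constant depend on the energy by at least $c\eps/A$. It also has a nonzero eigenvalue of its own below $C/A$. This eigenvalue shifts the numbering of the higher eigenvalues, which costs $cA^{3/2}$ at the level of resolvents. The two errors balance at $A=\eps^{2/5}$.

Thin Neumann domains with a room joined directly to the strip were studied in \cite{KuZ03,EP05,P12}. The limit then carries Kirchhoff, energy-dependent or decoupled Dirichlet conditions. For the energy-dependent case, order-sharp resolvent estimates were obtained by Cherednichenko, Ershova and Kiselev~\cite{CEK22} by means of Kre\u{\i}n's formula, and extended to periodic structures in~\cite{CW26}. These works do not cover the $\delta$-coupling, but our reduction to a rank-one perturbation is in their spirit. Other point interactions are approximated geometrically in~\cite{CK19,BE20}. The distance between unitary orbits was studied in~\cite{AD84}; its use as a measure of generalised norm resolvent convergence is due to Post and Zimmer~\cite{PZ24}.

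The paper is arranged as follows. Section~\ref{sec2} contains the setting and the results. In Section~\ref{sec3} we prove two abstract lemmas. Arbitrary protuberances are treated in Section~\ref{sec4}, and the room-and-passage geometry in Section~\ref{sec5}.

\section{Setting of the problem and the main results}\label{sec2}

We fix an interval $\Omega_0=(\ell_-,\ell_+)$ with $-\infty\le\ell_-<0<\ell_+\le\infty$, a potential $0\le V_0\in\mathsf L^\infty(\Omega_0)$, and $\gamma>0$. Throughout, $0<\eps\le\eps_0$ with $\eps_0$ sufficiently small. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants $C$ and $\eps_0$ depend only on $\Omega_0,V_0,\gamma$, and in Theorem~\ref{th3} and Section~\ref{sec5} also on $\alpha,\beta$. The norm and scalar product of $\L(B)$ are denoted by $\|\cdot\|_B$ and $(\cdot,\cdot)_B$, and $\la v\ra_B$ is the mean of $v$ over a planar set or a segment $B$.

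\subsection{The waveguide $\Omega\e$ and the operator $\A\e$}

Let $S\e=\Omega_0\times(-\eps,0)$, and let $\Gamma\e=\{0\}\times(-\eps,0)$ be its central cross-section.

\begin{definition}
A connected open set $\Omega\e\subset\R^2$ containing $S\e$ is \emph{admissible} if the \emph{protuberance} $Q\e\coloneqq\Omega\e\setminus S\e$ is non-empty and bounded, and
\[
\Omega\e\cap\partial S\e\subset\{(x_1,x_2):|x_1|<\eps\}.
\]
\end{definition}

Let $V\e=V_0(x_1)$ on $S\e$ and $V\e=0$ on $Q\e$. In $\HS\e=\L(\Omega\e)$ let $\A\e$ be the self-adjoint operator of the form
\[
\a\e[u,v]=(\nabla u,\nabla v)_{\Omega\e}+(V\e u,v)_{\Omega\e},\qquad\dom(\a\e)=\H^1(\Omega\e),
\]
and put $\Res\e=(\A\e+\Id)^{-1}$.

\subsection{The operator $\A_0$}

The operator $\wh\A_0$ in $\L(\Omega_0)$ is defined by the form
\[
\wh\a_0[f,\phi]=(f',\phi')_{\Omega_0}+(V_0f,\phi)_{\Omega_0}+\gamma f(0)\overline{\phi(0)},\qquad\dom(\wh\a_0)=\H^1(\Omega_0).
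\]
As in~\cite{KP21}, the limit operator is $\A_0=\wh\A_0\oplus0_\C$ in $\HS_0=\L(\Omega_0)\oplus\C$. We put $\wh\Res_0=(\wh\A_0+\Id)^{-1}$ and $\Res_0=(\A_0+\Id)^{-1}=\wh\Res_0\oplus1$. The natural isometry $\J\e\colon\HS_0\to\HS\e$ is
\[
\J\e(f_1,f_2)=\eps^{-1/2}f_1(x_1)\1_{S\e}+|Q\e|^{-1/2}f_2\1_{Q\e}.
\]

\subsection{The characteristics of a protuberance}

Let $\W$ consist of all $w\in\H^1_{\mathrm{loc}}(\Omega\e)$ with
\[
\|w\|_*^2\coloneqq\|\nabla w\|^2_{\Omega\e}+\|w\|^2_{Q\e}<\infty .
\]
Since $\Omega\e$ is connected and $Q\e$ has interior points, local Poincar\'e inequalities show that $\W$ is a Hilbert space and that $v\mapsto\la v\ra_{\Gamma\e}$ is continuous on it. Hence there is a unique, real-valued $G\e\in\W$ with
\begin{equation}\label{G}
(v,G\e)_*=\la v\ra_{\Gamma\e}\qquad\forall v\in\W.
\end{equation}
It is the potential of a unit current injected through $\Gamma\e$ and absorbed in $Q\e$. We set
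\[
\varrho\e\coloneqq\eps\la G\e\ra_{\Gamma\e}=\eps\|G\e\|_*^2,\qquad m\e\coloneqq\eps\|G\e\|^2_{Q\e}.
\]
Thus $\varrho\e$ is the rescaled resistance of the protuberance. Its own spectrum enters through the min-max values
\begin{equation}\label{nu}
\nu_{k,\eps}\coloneqq\inf_{\substack{L\subset\W\\ \dim L=k+1}}\ \sup_{w\in L\setminus\{0\}}\frac{\|\nabla w\|^2_{\Omega\e}}{\|w\|^2_{Q\e}},\qquad\theta_{k,\eps}\coloneqq\frac1{1+\nu_{k,\eps}}\in(0,1],\qquad k\ge1 .
\end{equation}
Finally, we define
\begin{gather*}
\delta\e\coloneqq|\varrho\e-\gamma^{-1}|+m\e,\qquad
\Theta\e\coloneqq\sup_{k\ge1}\min\{\theta_{k,\eps},\,k\theta_{k,\eps}^{3/2}\},\\
\E\e\coloneqq\min\{1,\delta\e+\Theta\e\},\qquad
\omega\e\coloneqq\eps+(\eps\theta_{1,\eps})^{1/2}.
\end{gather*}
Note that $\Theta\e\ge\theta_{1,\eps}^{3/2}$.

\subsection{Resolvent convergence}

Our first result has the form of the first estimate in~\eqref{KP}, with a corrected isometry.

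\begin{theorem}\label{th1}
For every admissible $\Omega\e$ there is an isometry $\wh\J\e\colon\HS_0\to\HS\e$ such that $\|\wh\J\e-\J\e\|\lesssim m\e^{1/3}$ and
\begin{equation}\label{th1:est}
\|\Res\e\wh\J\e-\wh\J\e\Res_0\|\lesssim\delta\e+m\e^{1/2}\theta_{1,\eps}^{3/4}+\omega\e .
\end{equation}
In particular, the left-hand side is $O(\E\e)$.
\end{theorem}

For bounded self-adjoint operators $T,T'$ in separable infinite-dimensional Hilbert spaces, the \emph{unitary distance} is
\[
\du(T,T')\coloneqq\inf\{\|TU-UT'\|:\ U\text{ unitary}\}.
\]
For resolvents of unbounded operators it agrees, up to a factor of at most $\sqrt3$, with the distances defined in~\cite{PZ24} through isometric embeddings and through quasi-unitary identification operators. The following theorem is our main result.

\begin{theorem}\label{th2}
For every admissible $\Omega\e$ one has $\du(\Res\e,\Res_0)\lesssim\E\e$. If $\Omega_0$ is bounded, then
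\begin{equation}\label{th2:est}
\du(\Res\e,\Res_0)\asymp\E\e\gtrsim\eps^{3/5}.
\end{equation}
\end{theorem}

In particular, for bounded $\Omega_0$ a family of admissible domains satisfies $\du(\Res\e,\Res_0)\to0$ if and only if $\varrho\e\to\gamma^{-1}$, $m\e\to0$ and $\nu_{1,\eps}\to\infty$.

\subsection{Spectral convergence and the room-and-passage geometry}

Following~\cite{KP21}, we compare spectra in the metric
\[
\wt d_{\mathrm H}(\sigma(\A\e),\sigma(\A_0))\coloneqq\dH(\sigma(\Res\e),\sigma(\Res_0)).
\]
By~\eqref{du1} below it does not exceed $\du(\Res\e,\Res_0)$, so it is $O(\E\e)$ for every admissible domain.

The domain of~\cite{KP21} is the interior of $\overline{S\e\cup P\e\cup R\e}$, where
\begin{equation}\label{RP}
\begin{gathered}
P\e=(-\tfrac d2,\tfrac d2)\times(0,h),\qquad R\e=(-\tfrac b2,\tfrac b2)\times(h,h+b),\\
d=\gamma\eps^{1+\alpha},\quad h=\eps^\alpha,\quad b=\eps^\beta,\qquad\alpha>0,\quad0<\beta<\tfrac12 .
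\end{gathered}
\end{equation}
The isometry used there is $\J\e^{\mathrm{KP}}(f_1,f_2)=\eps^{-1/2}f_1\1_{S\e}+b^{-1}f_2\1_{R\e}$. Recall that $\mu$ is given by~\eqref{mu}.

\begin{theorem}\label{th3}
Let $\Omega\e$ be given by~\eqref{RP}, and let $\varkappa\coloneqq\min\{2\alpha,1-2\beta,3\beta\}$.
\begin{enumerate}
\item[(i)] One has $\|\Res\e\J\e^{\mathrm{KP}}-\J\e^{\mathrm{KP}}\Res_0\|\asymp\eps^\mu$, whereas
\[
\|\Res\e\wh\J\e-\wh\J\e\Res_0\|\lesssim\eps^{\mu+\min\{\mu,3\beta/2\}},\qquad\|\wh\J\e-\J\e^{\mathrm{KP}}\|\lesssim\eps^{2\mu/3}.
\]
\item[(ii)] One has $\wt d_{\mathrm H}(\sigma(\A\e),\sigma(\A_0))\le\du(\Res\e,\Res_0)\lesssim\eps^\varkappa$.
\item[(iii)] If $\Omega_0$ is bounded, then
\[
\du(\Res\e,\Res_0)\asymp\eps^\varkappa,\qquad\limsup_{\eps\to0}\eps^{-\varkappa}\,\wt d_{\mathrm H}(\sigma(\A\e),\sigma(\A_0))>0 .
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{th2} and~\ref{th3} together solve the problem of optimising the protuberance.

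\begin{corollary}\label{cor}
If $\Omega_0$ is bounded, then
\[
\inf\{\du(\Res\e,\Res_0):\ \Omega\e\text{ admissible}\}\asymp\eps^{3/5}.
\]
This order is attained by the domains~\eqref{RP} with $\beta=1/5$ and $\alpha\ge3/10$.
\end{corollary}

\begin{remark}
The lower bounds for $\du$ cannot be extended to all unbounded $\Omega_0$. For $\Omega_0=\R$ and $V_0=0$ both resolvents have spectrum $[0,1]$, so $\du(\Res\e,\Res_0)=0$ by~\eqref{du2} below. In that case the informative statement is Theorem~\ref{th1}. Note also that Corollary~\ref{cor} concerns $\du$, which sees multiplicities. We do not claim its analogue for $\wt d_{\mathrm H}$, nor that the exponent for $\wh\J\e$ in~(i) is always optimal among non-surjective isometries.
\end{remark}

\section{Abstract toolbox}\label{sec3}

In this section all operators are bounded and all Hilbert spaces are separable and infinite-dimensional. For $T=T^*$ let
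\[
s_n(T)\coloneqq\sup_{\dim L=n}\ \inf_{f\in L,\,\|f\|=1}(Tf,f).
\]
Then $s_n(T)>x$ if and only if the spectral projection of $T$ for $(x,\infty)$ has rank at least $n$. The distance $\du$ satisfies the triangle inequality. Spectra and the numbers $s_n$ are unitarily invariant and $1$-Lipschitz in the operator norm, so
\begin{equation}\label{du1}
\dH(\sigma(T),\sigma(T'))\le\du(T,T'),\qquad|s_n(T)-s_n(T')|\le\du(T,T').
\end{equation}
By the Weyl--von Neumann theorem, $\du$ vanishes for two self-adjoint operators with the same essential spectrum and the same discrete eigenvalues, counted with multiplicity (see \cite{AD84} or \cite[Sec.~1.1]{PZ24}). In particular,
\begin{equation}\label{du2}
\du(T\oplus T',T)=0\qquad\text{if }\sigma(T')\subset\sigma_{\mathrm{ess}}(T).
\end{equation}

\subsection{Removal of a commutator}

It is a classical idea to remove an off-diagonal perturbation by a small rotation, at the cost of a quadratic error; see~\cite{SW66}, and~\cite{Ma98} for the resulting type of eigenvalue bound. We need a version with the error $\|XTX^*\|$ in place of $\|X\|^2$. It follows from the unitary equivalence of $KK^*$ and $K^*K$.

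\begin{lemma}\label{lm:rot}
Let $T=T^*$, $X=-X^*$ and $a>0$ satisfy $T\ge-a$, $\|X\|\le1$ and $\|XTX^*\|\le a$. Then there is a unitary $U$ with
\[
\|U-\Id\|\le4\|X\|,\qquad\|T+[X,T]-UTU^*\|\le3a,
\]
where $[X,T]=XT-TX$.
\end{lemma}

\begin{proof}
Put $T_1=T+2a\ge a$. Then $\|XT_1^{1/2}\|^2=\|XT_1X^*\|\le3a$. The operator $K=(\Id+X)T_1^{1/2}$ is invertible, and
\[
KK^*=T_1+[X,T]+XT_1X^*,\qquad K^*K=T_1+B,\quad B\coloneqq T_1^{1/2}X^*XT_1^{1/2}.
\]
The unitary operator $U=K(K^*K)^{-1/2}$ satisfies $KK^*=UK^*KU^*$. Hence
\[
T+[X,T]-UTU^*=UBU^*-XT_1X^*.
\]
This is a difference of two non-negative operators of norm at most $3a$, which gives the second estimate.

Write $U=(\Id+X)Z$ with $Z=T_1^{1/2}(T_1+B)^{-1/2}$. The integral formula for the inverse square root gives
\[
Z-\Id=-\frac1\pi\int_0^\infty\big[T_1^{1/2}(T_1+s)^{-1}\big]\big[T_1^{1/2}X^*X\big]\big[T_1^{1/2}(T_1+B+s)^{-1}\big]\frac{\mathrm ds}{\sqrt s}.
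\]
The outer brackets have norm at most $(a+s)^{-1/2}$, and the middle one at most $\sqrt{3a}\,\|X\|$. Thus $\|Z-\Id\|\le\sqrt3\|X\|$. Since $\|\Id+X\|\le\sqrt2$, we get $\|U-\Id\|\le(1+\sqrt6)\|X\|$.
\end{proof}

\subsection{The cost of additional spectrum}

\begin{lemma}\label{lm:add}
Let $T\ge0$ be compact, and suppose that $r_n=s_n(T)$ satisfy $r_1=1$ and $r_n-r_{n+1}\asymp n^{-3}$. Let $0\le T'\le\Id$ and $\theta_k=s_k(T')>0$ for all $k$. Then, with constants depending only on $T$,
\[
\du(T\oplus T',T)\asymp\sup_{k\ge1}\min\{\theta_k,k\theta_k^{3/2}\}.
\]
\end{lemma}

\begin{proof}
Put $s_n=s_n(T\oplus T')\ge r_n$ and $D=\sup_n(s_n-r_n)$. With $\theta_0\coloneqq1$ we have
\[
s_n=\max\{\min\{r_j,\theta_k\}:\ j\ge1,\ k\ge0,\ j+k=n\}.
\]
Let $\chi_k(x)=\min\{x,kx^{3/2}\}$. Summing the gaps gives $r_j\asymp j^{-2}$ and $r_j-r_{j+k}\asymp\chi_k(r_j)$ for $j,k\ge1$.

Fix $k\ge1$ and let $i$ be the largest index with $r_i\ge\theta_k$, so that $r_i\asymp r_{i+1}\asymp\theta_k$. Since $s_{i+1+k}\ge r_{i+1}$, we have $D\ge r_{i+1}-r_{i+1+k}\gtrsim\chi_k(\theta_k)$. Conversely, for $j\ge1$ and $l=\max\{i,j\}$,
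\[
\min\{r_j,\theta_k\}-r_{j+k}\le r_l-r_{l+k}\lesssim\chi_k(r_i)\lesssim\chi_k(\theta_k).
\]
Therefore $D\asymp\sup_k\chi_k(\theta_k)$, and in particular $D>0$.

By~\eqref{du1}, $D\le\du(T\oplus T',T)$. On the other hand $\lim s_n\le D$, so only finitely many $s_n$, say $N$, exceed $2D$, and these are eigenvalues. Map the first $N$ eigenvectors of $T$ to those of $T\oplus T'$, and extend this map to a unitary operator in any way. On the orthogonal complements both operators lie between $0$ and $2D$. Hence $\du(T\oplus T',T)\le2D$.
\end{proof}

\section{Proof of the main results}\label{sec4}

From now on we drop the subscript $\eps$ from sets, from $G\e$, and from the characteristics $\varrho\e$, $m\e$, $\nu_{k,\eps}$, $\theta_{k,\eps}$, $\delta\e$, $\Theta\e$, $\E\e$, $\omega\e$.

\subsection{Preliminaries}

Let $I=(-\eps,\eps)$ and $Y=I\times(-\eps,0)$. We use admissibility in the following form:
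\begin{equation}\label{ext}
\text{if }\nabla v\in\L(S)\text{ and }v=0\text{ on }Y,\text{ then }v\1_S\in\W.
\end{equation}
For a function $v$ on $S$ put
\[
(\M v)(x_1)=\eps^{-1/2}\int_{-\eps}^0v(x_1,x_2)\d x_2,\qquad v^\perp=v-\eps^{-1/2}\M v.
\]
For $v,w\in\W$ one has $(\M v)(0)=\eps^{1/2}\la v\ra_\Gamma$ and
\begin{equation}\label{split}
\|v^\perp\|_S\le\eps\|\nabla v\|_S,\qquad
(\nabla w,\nabla v)_S=((\M w)',(\M v)')_{\Omega_0}+(\nabla w^\perp,\nabla v^\perp)_S.
\end{equation}

Let $\GG\colon\L(Q)\to\W$ be the adjoint of the restriction map, so that $(\GG F,v)_*=(F,v)_Q$. Put $\T=\GG^*\GG$, that is, $\T F=(\GG F)|_Q$. Then $0\le\T\le\Id$ and $\GG1=1$. With $e=|Q|^{-1/2}\1_Q$ we therefore have $\T=1\oplus\T'$ in $\L(Q)=\C e\oplus e^\perp$. The operators $\GG^*\GG$ and $\GG\GG^*$ have the same numbers $s_n$, so~\eqref{nu} gives $s_k(\T')=\theta_k$. In particular $\|\T'\|=\theta_1$. Since $\nabla\GG e=0$, it follows that
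\begin{equation}\label{gradG}
\|\nabla\GG F\|_\Omega\le\theta_1^{1/2}\|F\|_Q .
\end{equation}
Put $\eta=\eps^{1/2}G|_Q$. Taking $v=1$ in~\eqref{G} gives $\int_QG=1$. Hence
\begin{equation}\label{eta}
\eta=\tau e+t,\qquad t\perp e,\qquad\tau^2=\eps/|Q|,\qquad\tau^2+\|t\|^2=m .
\end{equation}

The first lemma is the source of the exponent $3/5$. Its eigenvalue bound is a crude form of the Szeg\H o--Weinberger inequality~\cite{We56}.

\begin{lemma}\label{lm:geo}
One has $m\ge\eps/|Q|$, and $\nu_1\lesssim1/|Q|$ if $|Q|\ge\eps^2$. Consequently,
\begin{equation}\label{geo}
\E\gtrsim\eps^{3/5},\qquad\omega\lesssim\eps^{1/10}\E .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is contained in~\eqref{eta}. Fix a Lipschitz function $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $i=1,2$ let $w_i=x_i$ on $Q$ and $w_i=x_i\chi(x_1/\eps)$ on $S$. Then $w_i\in\W$ and $\|\nabla w_i\|^2_\Omega\lesssim|Q|+\eps^2$. Use $L=\operatorname{span}\{1,w_i\}$ in~\eqref{nu} and add the two inequalities. If $c$ is the centroid of $Q$, we obtain
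\[
\nu_1\int_Q|x-c|^2\d x\lesssim|Q|+\eps^2 .
\]
The integral is at least $|Q|^2/(2\pi)$, its value for a disc of the same area. This proves the bound on $\nu_1$.

If $|Q|\le\eps^{2/5}$, then $m\ge\eps^{3/5}$. Otherwise $\theta_1\gtrsim\eps^{2/5}$, and $\Theta\ge\theta_1^{3/2}\gtrsim\eps^{3/5}$. Thus $\E\gtrsim\eps^{3/5}$. Finally $\theta_1\le\E^{2/3}$, so
\[
\omega\le(\eps\E^{-1}+\eps^{1/2}\E^{-2/3})\,\E\lesssim\eps^{1/10}\E.\qedhere
\]
\end{proof}

The energy of $G$ in $Y$ can be arbitrarily large, because the opening between $S$ and $Q$ can be arbitrarily narrow. A uniform bound survives in $\Lone$. The proof uses test functions of the kind familiar from elliptic equations with measure data~\cite{BG89}.

\begin{lemma}\label{lm:L1}
One has $\|\nabla G\|_{\Lone(Y)}\lesssim\eps$.
\end{lemma}

\begin{proof}
Let $c=\la G\ra_Y$, $N>0$ and $\Phi(s)=\int_0^s(N+|r-c|)^{-2}\d r$. Then $|\Phi|\le2/N$ and $s\Phi(s)\ge0$. Taking $v=\Phi(G)$ in~\eqref{G} gives
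\[
\int_\Omega\frac{|\nabla G|^2}{(N+|G-c|)^2}\d x\le\frac2N .
\]
The Sobolev--Poincar\'e inequality $\|G-c\|_Y\le C_S\|\nabla G\|_{\Lone(Y)}$ is scale invariant, so $C_S$ is an absolute constant. By the Cauchy--Schwarz inequality,
\[
\|\nabla G\|_{\Lone(Y)}\le(2/N)^{1/2}\big(N|Y|^{1/2}+C_S\|\nabla G\|_{\Lone(Y)}\big).
\]
Choose $N=8C_S^2$ and absorb the last term.
\end{proof}

We turn to one-dimensional objects. On $\H^1(\Omega_0)$ let
\[
\h[f,\phi]=(f',\phi')_{\Omega_0}+((V_0+1)f,\phi)_{\Omega_0},
\]
and let $\Rf$ be the inverse of the associated operator. This is the resolvent without the $\delta$-interaction. Define the real function $g$ by $\h[\phi,g]=\phi(0)$ for all $\phi$. Then $g(0)\ge\|g\|^2>0$ and $(\Rf F)(0)=(F,g)$. For $s>0$ define the real function $q_s$ by
\begin{equation}\label{qs}
\wh\a_0[\phi,q_s]+s(\phi,q_s)=\gamma\phi(0)\qquad\forall\phi\in\H^1(\Omega_0),
\end{equation}
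and put $q=q_1$. We write $x\otimes y=(\cdot,y)x$. Substitution into the forms shows that
\begin{equation}\label{krein}
q=\kappa_0^{-1}g,\qquad\wh\Res_0=\Rf-\kappa_0^{-1}g\otimes g,\qquad\kappa_0\coloneqq g(0)+\gamma^{-1},
\end{equation}
and that
\begin{equation}\label{resid}
(s-1)\wh\Res_0q_s=q-q_s,\qquad(s-1)(q_s,q)=\gamma(q(0)-q_s(0)).
\end{equation}

\begin{lemma}\label{lm:1d}
\begin{enumerate}
\item[(i)] One has $0\le q_s(0)\le1$ and $\wh\a_0[q_s,q_s]\le\gamma$. Moreover, $\|q_s\|\lesssim s^{-1/4}$ for $s\le1$, and $\|q_s\|\lesssim s^{-3/4}$ for $s\ge1$.
\item[(ii)] If $\Omega_0$ is bounded, then $r_n\coloneqq s_n(\Res_0)$ satisfy $r_1=1$ and $r_n-r_{n+1}\asymp n^{-3}$. Infinitely many eigenvalues of $\wh\Res_0$ lie outside $\sigma(\Rf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From~\eqref{qs},
\[
\gamma q_s(0)^2\le\wh\a_0[q_s,q_s]+s\|q_s\|^2=\gamma q_s(0),
\]
which gives the first two claims. For $s\ge1$ the inequality $|\phi(0)|^2\lesssim s^{-1/2}(\|\phi'\|^2+s\|\phi\|^2)$ yields $q_s(0)\lesssim s^{-1/2}$, and so $\|q_s\|^2\lesssim s^{-3/2}$. Testing~\eqref{qs} with the negative part of $q_s$ shows that $q_s\ge0$. Hence $q_s''\ge sq_s$ away from $0$. By the maximum principle, $q_s(x)\le\exp(-\sqrt s|x|)$ on an unbounded component of $\Omega_0\setminus\{0\}$. On a bounded component $q_s\le1$, by convexity and the Neumann condition. This gives the bound for $s\le1$.

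(ii) The eigenvalues $\lambda_n$ of $\wh\A_0$ are positive. They are simple by uniqueness for the Cauchy problem at $\ell_-$. For an eigenfunction $\phi$ with eigenvalue $\lambda$, consider the Pr\"ufer angle $\vartheta$ with $\tan\vartheta=-\phi'/(\sqrt\lambda\phi)$. It satisfies $\vartheta'=\sqrt\lambda-\lambda^{-1/2}V_0\cos^2\vartheta$, jumps by at most $\gamma\lambda^{-1/2}$ at $0$, and lies in $\pi\Z$ at both endpoints. Thus $\dist(|\Omega_0|\sqrt\lambda,\pi\Z)\lesssim\lambda^{-1/2}$. This holds uniformly if $(V_0,\gamma)$ is multiplied by a parameter in $[0,1]$. Continuity of $\lambda_n$ in that parameter gives $\lambda_n=\pi^2(n-1)^2|\Omega_0|^{-2}+O(1)$. Since $r_{n+1}=(1+\lambda_n)^{-1}$, the claim about the gaps follows.

Infinitely many eigenfunctions satisfy $\phi(0)\ne0$. Otherwise, by~\eqref{qs}, $q$ would be a finite combination of eigenfunctions, and evaluation at $0$ would be bounded in $\L(\Omega_0)$. Let $\wh\Res_0\phi=x\phi$ with $\phi(0)\neq0$, and suppose that $\Rf\psi=x\psi$. Comparing the two forms on $\phi,\psi$ gives $\gamma\phi(0)\overline{\psi(0)}=0$, so $\psi(0)=0$. Then $\wh\Res_0\psi=x\psi$, and simplicity forces $\psi=0$.
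\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Let $\K=\L(\Omega_0)\oplus\L(Q)$, and define the isometry $\iota\colon\K\to\HS\e$ by
\[
\iota(f,w)=\eps^{-1/2}f\1_S+w\1_Q .
\]
We identify $\HS_0$ with $\L(\Omega_0)\oplus\C e\subset\K$, so that $\J\e=\iota|_{\HS_0}$. In $\K$ we consider the operators
\begin{equation}\label{model}
\D\coloneqq\Res_0\oplus\T'=\wh\Res_0\oplus\T,\qquad
\Res_*\coloneqq(\Rf\oplus\T)-\kappa^{-1}\xi\otimes\xi,
\end{equation}
where $\xi=(g,-\eta)$ and $\kappa=g(0)+\varrho$. Note that $\|\xi\|^2=\|g\|^2+m\le\kappa$, so $\|\Res_*\|\le1$.

We first show that $\Res_*$ approximates $\Res\e$ uniformly in the protuberance.

\begin{proposition}\label{pr:red}
One has $\|\Res\e-\iota\Res_*\iota^*\|\lesssim\omega$.
\end{proposition}

\begin{proof}
Let $F\in\HS\e$ with $\|F\|=1$, and let $(F_1,F_2)=\iota^*F=(\M F,F|_Q)$. Put
\[
p=\kappa^{-1}(\iota^*F,\xi),\qquad f=\Rf F_1-pg,\qquad w=\GG F_2+p\eps^{1/2}G,\qquad\psi=\M w .
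\]
Then $\Res_*\iota^*F=(f,w|_Q)$ and $|p|^2\le\kappa^{-1}\le\min\{g(0)^{-1},\varrho^{-1}\}$. Both $\Rf F_1$ and $g$ are $O(1)$ in $\H^2(\Omega_0\setminus\{0\})$. Therefore
\begin{equation}\label{apriori}
|p|+\|f'\|_{\mathsf L^\infty(\Omega_0)}+\|w\|_*\lesssim1 .
\end{equation}
For $v\in\H^1(\Omega)$ and $\phi=\M v$ we add the equations for $f$ and $w$. The terms containing $p$ cancel, and
\begin{equation}\label{weak}
\h[f,\phi]+(w,v)_*=(F_1,\phi)_{\Omega_0}+(F_2,v)_Q=(F,v)_\Omega-(F,v^\perp)_S .
\end{equation}

\subsubsection*{Matching of $f$ and $w$}
We have $f(0)=(F_1,g)-pg(0)$ and $\psi(0)=\eps^{1/2}(w,G)_*=(F_2,\eta)+p\varrho$. By the choice of $p$, $f(0)=\psi(0)$. Testing the equation for $w$ with functions as in~\eqref{ext} that depend only on $x_1$ shows that $\psi'=0$ outside $I$. By~\eqref{gradG} and Lemma~\ref{lm:L1},
\begin{equation}\label{psi}
\|\psi'\|_{\Lone(I)}\le\eps^{-1/2}\|\nabla w\|_{\Lone(Y)}
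\lesssim\eps^{-1/2}\big(\eps\theta_1^{1/2}+\eps^{3/2}\big)=\omega .
\end{equation}
Hence $|\psi-f|\lesssim\omega$ on $I$.

Fix $\zeta\in C_c^\infty(\Omega_0)$ equal to $1$ on $[-\eps_0,\eps_0]$. Define $z\in\H^1(\Omega_0)$ by $z=\psi-f$ on $I$ and $z(x_1)=(\psi-f)(\pm\eps)\,\zeta(x_1)$ for $\pm x_1\ge\eps$. Then
\begin{equation}\label{z}
\|z\|_{\Omega_0}+\|z'\|_{\Omega_0\setminus I}\lesssim\omega .
\end{equation}
Set
\[
\wt u=w+\eps^{-1/2}(f+z-\psi)\1_S .
\]
By~\eqref{ext}, $\wt u\in\W$. On $S$ we have $\M\wt u=f+z$ and $\wt u^\perp=w^\perp$. So $\wt u\in\H^1(\Omega)$, and
\begin{equation}\label{close}
\|\wt u-\iota\Res_*\iota^*F\|_\Omega\le\|z\|_{\Omega_0}+\|w^\perp\|_S\lesssim\omega .
\end{equation}

\subsubsection*{Estimate of the residual}
Let $u=\Res\e F$, and write $(\cdot,\cdot)_1=\a\e[\cdot,\cdot]+(\cdot,\cdot)_\Omega$ with norm $\|\cdot\|_1$. For $v\in\H^1(\Omega)$ and $\phi=\M v$, \eqref{split} gives
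\[
(\wt u,v)_1=\h[f+z,\phi]+(w,v)_*-(\psi',\phi')_I+((V_0+1)w^\perp,v^\perp)_S .
\]
Using~\eqref{weak} and $z'-\psi'=-f'$ on $I$, we get
\[
(\wt u-u,v)_1=-(f',\phi')_I+(z',\phi')_{\Omega_0\setminus I}+((V_0+1)z,\phi)_{\Omega_0}+((V_0+1)w^\perp-F,v^\perp)_S .
\]
By~\eqref{split}, \eqref{apriori} and~\eqref{z},
\begin{equation}\label{res}
|(\wt u-u,v)_1|\lesssim\|\phi'\|_{\Lone(I)}+\omega\|v\|_1 .
\end{equation}
We use~\eqref{res} twice. For any $v$ its right-hand side is $O(\eps^{1/2}\|v\|_1)$. Hence $\|\wt u-u\|_1^2\lesssim\eps$ and $\|\wt u\|_1\lesssim1$. For $v=\wt u$ we have $\phi=\psi$ on $I$, so~\eqref{psi} gives $|(\wt u-u,\wt u)_1|\lesssim\omega$. It follows that
\[
|(\wt u-u,F)_\Omega|=|(\wt u-u,u)_1|\le|(\wt u-u,\wt u)_1|+\|\wt u-u\|_1^2\lesssim\omega .
\]
Together with~\eqref{close}, this yields $|((\Res\e-\iota\Res_*\iota^*)F,F)|\lesssim\omega$. The operator is self-adjoint, so the same bound holds for its norm.
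\end{proof}

The operator $\Res_*$ couples the strip and the protuberance by terms of size $m^{1/2}$. We now remove them.

\begin{proposition}\label{pr:dec}
There is a unitary operator $U$ in $\K$ such that
\[
\|U-\Id\|\lesssim m^{1/3},\qquad\|\Res_*-U\D U^*\|\lesssim\delta+m^{1/2}\theta_1^{3/4}.
\]
\end{proposition}

\begin{proof}
We may assume that $m$ is below a small constant, since otherwise $U=\Id$ works. As $\kappa,\kappa_0\ge g(0)$, formulas~\eqref{eta}, \eqref{krein} and~\eqref{model} give
\begin{equation}\label{expand}
\Res_*=\D+W_e+W_t+O(\delta),\qquad W_e=\tau(q\otimes e+e\otimes q),\quad W_t=q\otimes t+t\otimes q .
\end{equation}

\subsubsection*{Removal of $W_t$ (the higher modes of the protuberance)}
Put
\[
\Lambda=\min\{\theta_1^{-1},m^{-2/3}\}\ge1,\qquad y=(\Lambda-1)q_\Lambda,\qquad X=t\otimes y-y\otimes t,\qquad T=\D+W_e .
\]
By~\eqref{resid} and Lemma~\ref{lm:1d}(i),
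\[
\|y\|\lesssim\Lambda^{1/4},\qquad\|\wh\Res_0y-q\|=\|q_\Lambda\|\lesssim\Lambda^{-3/4},\qquad0\le(\wh\Res_0y,y)\le(q,y)\le\gamma .
\]
In particular $\|X\|\lesssim m^{1/2}\Lambda^{1/4}\le m^{1/3}$. We compute
\[
[X,\D]=t\otimes\wh\Res_0y+\wh\Res_0y\otimes t-y\otimes\T't-\T't\otimes y,\qquad XW_e=\tau(q,y)\,t\otimes e .
\]
The second identity gives $\|[X,W_e]\|\lesssim m$. Since $\theta_1\Lambda^{1/4}\le\Lambda^{-3/4}\le\theta_1^{3/4}+m^{1/2}$, we conclude that
\[
\|[X,T]-W_t\|\lesssim m+m^{1/2}\theta_1^{3/4}.
\]
The range of $X^*$ is orthogonal to $e$. Hence
\[
XTX^*=(\wh\Res_0y,y)\,t\otimes t+(\T't,t)\,y\otimes y,\qquad\|XTX^*\|\lesssim m+m\theta_1\Lambda^{1/2}\lesssim m .
\]
Moreover $T\ge e\otimes e+W_e\ge-\tau^2\|q\|^2$. Thus Lemma~\ref{lm:rot} applies with $a=Cm$. It gives a unitary $U_1$ with $\|U_1-\Id\|\lesssim m^{1/3}$ and
\begin{equation}\label{step1}
\D+W_e+W_t=U_1(\D+W_e)U_1^*+O(m+m^{1/2}\theta_1^{3/4}).
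\end{equation}

\subsubsection*{Removal of $W_e$ (the constant mode)}
Now put
\[
s=m^{2/3},\qquad X=\tau(q_s\otimes e-e\otimes q_s),\qquad T=\Id-\D\ge0 .
\]
Then $\|X\|\lesssim\tau s^{-1/4}\le m^{1/3}$. We have $Te=0$ and, by~\eqref{resid}, $Tq_s=q-s\wh\Res_0q_s$. Therefore
\[
[X,T]=-\tau(Tq_s\otimes e+e\otimes Tq_s),\qquad\|[X,T]+W_e\|\lesssim\tau s^{3/4}\le m .
\]
Further, $XTX^*=\tau^2(Tq_s,q_s)\,e\otimes e$. Here $(Tq_s,q_s)\le\wh\a_0[q_s,q_s]\le\gamma$, because $1-(1+\lambda)^{-1}\le\lambda$ for $\lambda\ge0$. Lemma~\ref{lm:rot} with $a=\gamma m$ gives a unitary $U_2$ with $\|U_2-\Id\|\lesssim m^{1/3}$ and
\[
\D+W_e=U_2\D U_2^*+O(m).
\]
By~\eqref{expand} and~\eqref{step1}, $U=U_1U_2$ has the required properties.
\end{proof}

To prove Theorem~\ref{th1}, set $\wh\J\e=\iota U|_{\HS_0}$. The two propositions give
\[
\Res\e\iota U=\iota U\D+O(\delta+m^{1/2}\theta_1^{3/4}+\omega),
\]
and $\D$ acts on $\HS_0$ as $\Res_0$. This is~\eqref{th1:est}. The last assertion of the theorem follows from $m^{1/2}\theta_1^{3/4}\le m+\Theta$, from~\eqref{geo}, and from the trivial bound $2$ for the left-hand side.\qed

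\subsection{Proof of Theorem~\ref{th2}}

The operator $\iota\Res_*\iota^*$ is unitarily equivalent to $\Res_*\oplus0$, and $0\in\sigma_{\mathrm{ess}}(\Res_*)$. So \eqref{du2}, Proposition~\ref{pr:red} and~\eqref{geo} give
\begin{equation}\label{chain1}
\du(\Res\e,\Res_*)\lesssim\omega\lesssim\eps^{1/10}\E .
\end{equation}
Proposition~\ref{pr:dec} gives
\begin{equation}\label{chain2}
\du(\Res_*,\D)\lesssim\delta+(\delta\Theta)^{1/2}.
\end{equation}

\subsubsection*{The upper bound}
If $\Omega_0$ is bounded, Lemmas~\ref{lm:add} and~\ref{lm:1d}(ii) yield
\begin{equation}\label{chain3}
\du(\D,\Res_0)\asymp\Theta .
\end{equation}
Let $\Omega_0$ be unbounded. Weyl sequences of $-\mathrm d^2/\mathrm dx^2$ that escape to infinity show that $\dist(\lambda,\sigma_{\mathrm{ess}}(\wh\A_0))\le\|V_0\|_{\mathsf L^\infty}$ for every $\lambda\ge0$. Hence there is a Borel map $\varphi\colon[0,1]\to\sigma_{\mathrm{ess}}(\Res_0)$ with $|\varphi(x)-x|\lesssim x^2$. By~\eqref{du2},
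\[
\du(\D,\Res_0)\le\|\T'-\varphi(\T')\|\lesssim\theta_1^2\le\Theta .
\]
In both cases \eqref{chain1}, \eqref{chain2} and the trivial bound $\du(\Res\e,\Res_0)\le1$ give $\du(\Res\e,\Res_0)\lesssim\E$.

\subsubsection*{The lower bound}
We first show that two fixed eigenvalues already detect $\delta$.

\begin{lemma}\label{lm:sec}
Let $\Omega_0$ be bounded. There is $x_*\in(0,1)$, depending only on $\Omega_0,V_0,\gamma$, such that $\theta_2<x_*$ implies
\[
\min\{1,\delta\}\lesssim\dH(\sigma(\Res_*),\sigma(\Res_0)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:1d}(ii) we can fix eigenvalues $x_1<x_2<x_3<x_4$ of $\wh\Res_0$ outside $\sigma(\Rf)$. Choose $a>0$ so small that the intervals $[x_i-2a,x_i+2a]$ are disjoint and lie in $(0,1)\setminus\sigma(\Rf)$. Put $x_*=x_1-2a$.

If $\theta_2<x_*$, then $\sigma(\T)\cap[x_*,1)$ contains at most one point. So one of the intervals $[x_1-2a,x_2+2a]$ and $[x_3-2a,x_4+2a]$ does not meet $\sigma(\T)$. Assume it is the first; the other case is identical.

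Let $D$ be the Hausdorff distance in the statement. We may assume $D\le a$. Choose $y_i\in\sigma(\Res_*)$ with $|y_i-x_i|\le D$ for $i=1,2$, and put
\[
\Phi(y)=((\Rf-y)^{-1}g,g),\qquad\Psi(y)=((\T-y)^{-1}\eta,\eta).
\]
The points $x_i$ and $y_i$ lie outside $\sigma(\Rf\oplus\T)$. The rank-one formulas~\eqref{krein} and~\eqref{model} therefore imply $\kappa_0=\Phi(x_i)$ and $\kappa=\Phi(y_i)+\Psi(y_i)$. Subtracting, we get
\begin{equation}\label{secular}
|\varrho-\gamma^{-1}-\Psi(y_i)|\lesssim D,\qquad i=1,2 .
\end{equation}
For $x\in\sigma(\T)$ one has $0<(x-y_1)(x-y_2)\le1$. By the spectral theorem,
\[
\Psi(y_2)-\Psi(y_1)=(y_2-y_1)\big((\T-y_1)^{-1}(\T-y_2)^{-1}\eta,\eta\big)\ge2am .
\]
So~\eqref{secular} gives $m\lesssim D$. Since $|\Psi(y_1)|\le m/a$, it also gives $|\varrho-\gamma^{-1}|\lesssim D$.
\end{proof}

Let $\Omega_0$ be bounded, and now let $D=\du(\Res_*,\Res_0)$. We claim that $\E\lesssim D$. Since $\E\le1$, we may assume that $D$ is below any fixed constant. Fix $j$ with $r_{j+1}<x_*$, and assume $D<r_{j+1}-r_{j+2}$.

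Suppose that $s_3(\T)=\theta_2\ge r_{j+1}$. We also have $s_j(\Rf)\ge s_j(\wh\Res_0)=r_{j+1}$. Interlacing for the rank-one perturbation~\eqref{model} and~\eqref{du1} then give
\[
r_{j+1}\le s_{j+3}(\Rf\oplus\T)\le s_{j+2}(\Res_*)\le r_{j+2}+D,
\]
a contradiction. Thus $\theta_2<x_*$. As $D$ is small, Lemma~\ref{lm:sec} yields $\delta\lesssim D$. By~\eqref{chain2} and~\eqref{chain3},
\[
\Theta\lesssim\du(\D,\Res_*)+D\lesssim D+(D\Theta)^{1/2},
\]
so $\Theta\lesssim D$. This proves the claim.

By~\eqref{chain1} we now have $\E\lesssim\du(\Res\e,\Res_0)+\eps^{1/10}\E$. For small $\eps_0$ the last term is absorbed by the left-hand side. Together with the upper bound and~\eqref{geo}, this proves~\eqref{th2:est}.\qed

\section{The room-and-passage geometry}\label{sec5}

In this section $\Omega$ is given by~\eqref{RP}. It is admissible. For small $\eps$ we have $d\le h$, $d\le b^2$ and $|Q|=b^2+\gamma\eps h^2\asymp b^2$. Note that $h^2+\eps/b^2\asymp\eps^{2\mu}$ and $\varkappa=\min\{2\mu,3\beta\}$.

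\subsection{Computation of the characteristics}

Let $\Gamma^-$ and $\Gamma^+$ be the bottom and top sides of $P$. We use the following local estimates from \cite[Lemma~4.3]{KP21}, valid for $v\in\W$:
\begin{equation}\label{log}
|\la v\ra_{\Gamma^-}-\la v\ra_\Gamma|\lesssim|\ln\eps|^{1/2}\|\nabla v\|_Y,\qquad
|\la v\ra_{\Gamma^+}-\la v\ra_R|\lesssim|\ln\eps|^{1/2}\|\nabla v\|_R .
\end{equation}
Splitting $v$ on $P$ into its horizontal mean and the remainder gives $\|v\|_P^2\lesssim h^2\|\nabla v\|_P^2+dh|\la v\ra_{\Gamma^+}|^2$. Since $dh=\gamma\eps h^2$ and $\eps\le b^2$, \eqref{log} implies
\begin{equation}\label{pass}
\|v\|_P^2\lesssim h^2\big(\|\nabla v\|_\Omega^2+\eps|\la v\ra_R|^2\big)\le h^2\|v\|_*^2 .
\end{equation}

\begin{lemma}\label{lm:RP}
One has $m\asymp\delta\asymp\eps^{2\mu}$, $\theta_1\lesssim h^2+b^2$ and $b^3\lesssim\Theta\lesssim h^2+b^3$. In particular, $\E\asymp\eps^\varkappa$.
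\end{lemma}

\begin{proof}
Let $G_0=h/d$ on $S$, $G_0=(h-x_2)/d$ on $P$, and $G_0=0$ on $R$. Then
\[
(\nabla v,\nabla G_0)_\Omega=\la v\ra_{\Gamma^-}-\la v\ra_{\Gamma^+},\qquad
\eps\|\nabla G_0\|_\Omega^2=\eps\la G_0\ra_\Gamma=\frac1\gamma,\qquad\eps\|G_0\|_Q^2=\frac{h^2}{3\gamma}.
\]
By~\eqref{G} and~\eqref{log},
\begin{align*}
|(v,G-G_0)_*|&=\big|\la v\ra_\Gamma-\la v\ra_{\Gamma^-}+\la v\ra_{\Gamma^+}-(v,G_0)_P\big|\\
&\lesssim\big(|\ln\eps|^{1/2}+b^{-1}+\eps^{-1/2}h\big)\|v\|_* .
\end{align*}
Hence $\eps\|G-G_0\|_*^2\lesssim\eps^{2\mu}$, and so $m\lesssim\eps^{2\mu}$. Expanding the square gives
\[
\eps\|G-G_0\|_*^2=\varrho-\frac1\gamma+\frac{h^2}{3\gamma},
\]
so $|\varrho-\gamma^{-1}|\lesssim\eps^{2\mu}$. Conversely, $m\ge\eps/|Q|\gtrsim\eps/b^2$, and by~\eqref{pass}
\[
m^{1/2}\ge\eps^{1/2}\big(\|G_0\|_P-\|G-G_0\|_P\big)\ge h\big((3\gamma)^{-1/2}-C\eps^\mu\big)\gtrsim h .
\]
This proves the first claim.

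If $\la v\ra_R=0$, then~\eqref{pass} and the Poincar\'e inequality in $R$ give $\|v\|_Q^2\lesssim(h^2+b^2)\|\nabla v\|_\Omega^2$. Hence $\theta_1\lesssim h^2+b^2$. Lemma~\ref{lm:geo} gives $\theta_1\gtrsim b^2$, so $\Theta\gtrsim b^3$.

For the upper bound on $\Theta$ it suffices to consider $k$ with $\theta_k>h^2$, so that $\nu_k<h^{-2}$. By Neumann bracketing, the rectangles $P$ and $R$ together have at least $k+1$ Neumann eigenvalues in $[0,\nu_k]$. The passage has only the eigenvalue $0$ there. The room has at most $(1+b\nu_k^{1/2}/\pi)^2$ of them. Thus $k\le2+2b^2/\theta_k$, and
\[
k\theta_k^{3/2}\le2\theta_1^{3/2}+2b^2\theta_1^{1/2}\lesssim h^3+b^3 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

(i) Lemma~\ref{lm:RP} and $h\le\eps^\mu$ give
\[
m^{1/2}\theta_1^{3/4}\lesssim\eps^{2\mu}+\eps^{\mu+3\beta/2},\qquad
\omega\lesssim\eps+\eps^{1/2}(h+b)\lesssim\eps^{2\mu}+\eps^{\mu+2\beta}.
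\]
Also $\|\J\e-\J\e^{\mathrm{KP}}\|\lesssim|P|^{1/2}/b\lesssim\eps^\mu$. So both estimates for $\wh\J\e$ follow from Theorem~\ref{th1}.

The upper bound for $\J\e^{\mathrm{KP}}$ is~\eqref{KP}. For the lower bound take $f=(g,0)\in\HS_0$. Then $\J\e^{\mathrm{KP}}f=\iota f$, and $\J\e^{\mathrm{KP}}\Res_0f$ vanishes on $Q$. The second component of $\Res_*f$ is $\kappa^{-1}\|g\|^2\eta$, and its norm is $\asymp m^{1/2}\asymp\eps^\mu$. Since $\omega\le2\eps^{1/2}=o(\eps^\mu)$, Proposition~\ref{pr:red} gives $\|\Res\e\J\e^{\mathrm{KP}}f\|_Q\gtrsim\eps^\mu$.

Part (ii) and the first assertion of (iii) follow from Theorem~\ref{th2}, Lemma~\ref{lm:RP} and~\eqref{du1}. It remains to bound the Hausdorff distance from below when $\Omega_0$ is bounded.

\subsubsection*{The case $2\mu\le3\beta$}
Here $\delta\asymp\eps^\varkappa$ and $\theta_2\le\theta_1\to0$. Lemma~\ref{lm:sec} and~\eqref{chain1} give
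\[
\eps^\varkappa\lesssim\dH(\sigma(\Res\e),\sigma(\Res_0))+\eps^{\varkappa+1/10}.
\]
So the lower bound holds for all small $\eps$.

\subsubsection*{The case $3\beta<2\mu$}
Here $\varkappa=3\beta<1$. Let $\lambda=\pi^2/b^2$. Define $u\in\H^1(\Omega)$ by $u=0$ on $S$ and
\[
u=\sin(\pi x_1/b)\ \text{ on }R,\qquad u=\sin(\pi x_1/b)\max\{0,1-(h-x_2)/d\}\ \text{ on }P .
\]
On $R$ this is a Neumann eigenfunction with eigenvalue $\lambda$. On $P$ we have $\|\nabla u\|_P\lesssim d/b$ and $\lambda\|u\|_P\lesssim d^2/b^3\le d/b$. Hence
\[
|\a\e[u,v]-\lambda(u,v)_\Omega|\lesssim(d/b)\|v\|_{\H^1(\Omega)}\qquad\forall v\in\H^1(\Omega).
\]
Taking $v=\Res\e F$ with arbitrary $F$ gives $\|u-(1+\lambda)\Res\e u\|\lesssim d/b$. Since $\|u\|\gtrsim b$, we obtain
\[
\dist\big((1+\lambda)^{-1},\sigma(\Res\e)\big)\lesssim d=o(b^3).
\]
For large $n$ choose $\eps=\eps_n$ such that $(1+\lambda)^{-1}=(r_n+r_{n+1})/2$. By Lemma~\ref{lm:1d}(ii), $b\asymp1/n$ and $\dist((1+\lambda)^{-1},\sigma(\Res_0))\asymp n^{-3}\asymp b^3$. Therefore $\dH(\sigma(\Res\e),\sigma(\Res_0))\gtrsim\eps^{3\beta}$ along the sequence $\eps_n\to0$.\qed

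\begin{thebibliography}{99}

\bibitem{AGHH05} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable models in quantum mechanics}, 2nd ed., AMS Chelsea, Providence, 2005.

\bibitem{AD84} E.~Azoff, C.~Davis, On distances between unitary orbits of self-adjoint operators, \emph{Acta Sci. Math. (Szeged)} 47 (1984), 419--439.

\bibitem{BG89} L.~Boccardo, T.~Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{BE20} D.~I.~Borisov, P.~Exner, Approximation of point interactions by geometric perturbations in two-dimensional domains, arXiv:2008.00478.

\bibitem{CK19} G.~Cardone, A.~Khrabustovskyi, $\delta'$-interaction as a limit of a thin Neumann waveguide with transversal window, \emph{J. Math. Anal. Appl.} 473 (2019), 1320--1342.

\bibitem{CEK22} K.~D.~Cherednichenko, Yu.~Yu.~Ershova, A.~V.~Kiselev, Norm-resolvent convergence for Neumann Laplacians on manifolds thinning to graphs, arXiv:2205.04397.

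\bibitem{CW26} K.~Cherednichenko, C.~Wu, Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures, arXiv:2610.17294.

\bibitem{EP05} P.~Exner, O.~Post, Convergence of spectra of graph-like thin manifolds, \emph{J. Geom. Phys.} 54 (2005), 77--115.

\bibitem{EP09} P.~Exner, O.~Post, Approximation of quantum graph vertex couplings by scaled Schr\"odinger operators on thin branched manifolds, \emph{J. Phys. A} 42 (2009), 415305.

\bibitem{KP21} A.~Khrabustovskyi, O.~Post, A geometric approximation of $\delta$-interactions by Neumann Laplacians, \emph{J. Phys. A} 54 (2021), 465201; arXiv:2104.10463.

\bibitem{KuZ03} P.~Kuchment, H.~Zeng, Asymptotics of spectra of Neumann Laplacians in thin domains, \emph{Contemp. Math.} 327 (2003), 199--213.

\bibitem{Ma98} R.~Mathias, Quadratic residual bounds for the Hermitian eigenvalue problem, \emph{SIAM J. Matrix Anal. Appl.} 19 (1998), 541--550.

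\bibitem{P12} O.~Post, \emph{Spectral analysis on graph-like spaces}, Lecture Notes in Math. 2039, Springer, Heidelberg, 2012.

\bibitem{PZ24} O.~Post, S.~Zimmer, Distances between operators acting on different Hilbert spaces, arXiv:2412.13165.

\bibitem{SW66} J.~R.~Schrieffer, P.~A.~Wolff, Relation between the Anderson and Kondo Hamiltonians, \emph{Phys. Rev.} 149 (1966), 491--492.

\bibitem{We56} H.~F.~Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.

\end{thebibliography}

\end{document}
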